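\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\ddF}{d_{\mathrm{dF}}}
\newcommand{\cv}[1]{\langle #1\rangle}

\title{A Winding Argument for the Fréchet Distance\\ in the Imbalanced Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be polygonal curves with $n$ and $m\le n$ vertices. Blank
proved that, under OVH, time $\Oh((nm)^{1-\delta})$ does not suffice to
approximate their discrete Fréchet distance within a factor of $2-\eps$ in 1D,
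or their discrete or continuous Fréchet distance in 2D within $1+\sqrt2-\eps$
in $L_2$ and $3-\eps$ in $L_\infty$, even if $m=n^\alpha$ for a fixed
$\alpha\in(0,1)$. We give a simpler proof. In the plane, we encode every bit by
a curve that winds once around the origin. Matched points cannot lie in
opposite directions, so the intermediate value theorem synchronizes the two
curves, and no analysis of the free space is needed. One construction serves
every $L_p$ norm and gives the factor $1+\max\{2^{1/p},2^{1-1/p}\}-\eps$.
\end{abstract}

\section{Introduction}
The Fréchet distance of two curves is the smallest distance that two points can
keep while each traverses one curve from start to end. For polygonal curves
with $n$ and $m\le n$ vertices, Alt and Godau~\cite{AG95} compute it in
$\Oh(nm\log n)$ time, and Eiter and Mannila~\cite{EM94} compute its discrete
variant in $\Oh(nm)$ time. Bringmann~\cite{Bri14} showed that a
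$1.001$-approximation in the plane in $\Oh((nm)^{1-\delta})$ time would give
faster algorithms for satisfiability. Bringmann and Mulzer~\cite{BM16} reached
the factor $1.399$ for the discrete variant in 1D. Buchin, Ophelders, and
Speckmann~\cite{BOS19} reached $3-\eps$ for both variants in 1D, using curves of
comparable complexity. The imbalanced case $m=n^\alpha$ with $\alpha<1$ behaves
differently: here Blank and Driemel~\cite{BD24} compute the continuous distance
in 1D exactly in $\widetilde\Oh(n+m^2)$ time. Blank~\cite{Bla26} then proved the
imbalanced lower bounds in the first three rows of Table~\ref{tab:results}.
These bounds are the subject of this paper.

\paragraph*{Related Work.}
Blank~\cite{Bla26} also gave two algorithms with running time
$\widetilde\Oh(n+m^2)$, a $2$-approximation for the discrete distance in 1D and
a $(3+\eps)$-approximation in any dimension. So the factors in 1D and in
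$L_\infty$ are tight. We do not revisit these algorithms. For arbitrary $m$,
Cheng, Huang, and Zhang~\cite{CHZ25} found a strongly subquadratic
$(7+\eps)$-approximation. Liu and Wang~\cite{LW26} lowered the factor to
$5+\eps$, and van der Horst and Ophelders~\cite{HO26} to $3+\eps$. Lower bounds
for Fréchet distance oracles, which preprocess $P$ and receive $Q$ as a query,
appear in~\cite{GSW24,Bla26}.

\begin{table}[t]
\centering
\caption{Approximation factors that OVH excludes in $\Oh((nm)^{1-\delta})$ time.}
\label{tab:results}
\medskip
\begin{tabular}{|l|l|l|l|}
\hline
Space & Distance & Factor & Reference\\
\hline
1D & discrete & $2-\eps$ & \cite{Bla26}, Thm.~\ref{thm:main}\\
2D, $L_2$ & both & $1+\sqrt2-\eps$ & \cite{Bla26}, Thm.~\ref{thm:main}\\
2D, $L_\infty$ & both & $3-\eps$ & \cite{Bla26}, Thm.~\ref{thm:main}\\
2D, $L_p$ & both & $1+\max\{2^{1/p},2^{1-1/p}\}-\eps$
  & Thm.~\ref{thm:main}, Rem.~\ref{rem:smallp}\\
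\hline
\end{tabular}
\end{table}

\paragraph*{Our Results.}
We give a self-contained proof of all bounds in Table~\ref{tab:results}, for
algorithms and for oracles. The reduction starts from the \emph{Orthogonal
Vectors problem} (OV), which asks whether two sets $U,V\subset\{0,1\}^d$ contain
a pair of orthogonal vectors $u\in U$ and $v\in V$.

\begin{definition}[Orthogonal Vectors Hypothesis (OVH)]
For every $\delta>0$ there is a $c>0$ such that OV with $|U|=|V|=N$ and
$d=c\log N$ cannot be solved in $\Oh(N^{2-\delta})$ time.
\end{definition}

OVH is implied by the Strong Exponential Time Hypothesis~\cite{Wil05}. The
latter was recently announced to be false, whereas OVH remains open; see the
account in~\cite{Chu26}. Our reduction (Theorem~\ref{thm:reduction}) is
unconditional and works for every $d$.

The main difficulty is to make a continuous matching in the plane read two bit
strings in lockstep. In~\cite{Bla26}, the curve for a bit goes around the origin
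and returns the same way. Three families of paths through the non-free space
are then used to locate the subcurves that it can be matched to, one bit at a
time. Our curve for a bit has \emph{net winding one}, so its angle around the
origin counts the bits read so far. A single application of the intermediate
value theorem aligns all bits at once. A half turn backwards inside each bit
then reduces the comparison of two bits to one coordinate of one point. This
is Lemma~\ref{lem:2D}, our main contribution. We work with arcs of the unit
circle and discretize only at the end.

The other ingredients are adapted from earlier work. From~\cite{Bla26} we take
the bit curves in 1D, the idea of circling the origin at radii $1$ and $2$, the
placement of the four points that compare two bits in 2D, and the outer
construction that selects a vector of $U$. Its chain of skipping gadgets goes
back to~\cite{BOS19}. We state it in a uniform way and shorten the separators
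between vectors. Comparing the windings of two curves that are never antipodal
is the classical dog-on-a-leash argument~\cite[Chapter~3]{Ful95}.

\section{Preliminaries}
A curve is a continuous map from a closed interval to a normed space. We write
$\cv{p_1,\dots,p_n}$ for the polygonal curve with these vertices and call $n$
its complexity. The curve $X\circ Y$ consists of $X$, the segment from the end
of $X$ to the start of $Y$, and $Y$. For polygonal curves this concatenates the
vertex sequences. We write $X^k$ for $k$ copies of $X$ joined in this way, and
$2X$ for $X$ scaled by $2$. All balls are centered at the origin.

A \emph{continuous matching} of two curves is a pair of continuous
non-decreasing maps from the time interval $[0,1]$ onto their domains. A
\emph{discrete matching} of two polygonal curves starts at their first vertices,
ends at their last vertices, and in each step advances one or both curves by
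one vertex. The \emph{width} of a matching is the largest distance between two
matched points. The distances $\dF$ and $\ddF$ are the infima of the widths of
continuous and of discrete matchings. For discrete matchings, subcurves start
and end at vertices.

The first observation holds because norms are convex. For the second,
interpolate a discrete matching linearly, or round a continuous matching down
to the preceding vertices.

\begin{observation}\label{obs:concat}
If $X_i$ and $Y_i$ have a matching of width at most $1$ for $i=1,2$, then so do
$X_1\circ X_2$ and $Y_1\circ Y_2$. This holds for both kinds of matchings.
\end{observation}

\begin{observation}\label{obs:discrete}
If all edges of two polygonal curves $X$ and $Y$ have length at most $\lambda$,
then $\dF(X,Y)\le\ddF(X,Y)\le\dF(X,Y)+2\lambda$.
\end{observation}

\section{Approximation Lower Bounds from Winding}
We treat two settings, each with a target factor $g\le3$. In the \emph{1D
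setting}, matchings are discrete and $g=2$. In the \emph{2D setting}, matchings
are continuous, the norm is $L_p$ with $p\in[2,\infty]$, and
\[
 g=1+2s,\qquad\text{where } s=2^{-1/p}.
\]
Thus $g=1+\sqrt2$ in $L_2$ and $g=3$ in $L_\infty$. We write $X\approx Y$ if
$X$ and $Y$ have a matching of width at most $1$.

\paragraph*{The Construction.}
Let $U=\{u_1,\dots,u_m\}$ and $V=\{v_1,\dots,v_n\}$ be subsets of $\{0,1\}^d$
with $1\le m\le n$ and $d\geq1$. We first turn them into bit strings, whose
positions are numbered from $0$. A string $w$ \emph{fits} a string $t$ if there
is an offset $k$ with $0\le k\le|t|-|w|$ such that $w_i\,t_{k+i}=0$ for all
positions $i$ of $w$. Put
\[
 T=0v_10\,1^{d+1}\;0v_20\,1^{d+1}\cdots\,0v_n0\,1^{d+1}
 \qquad\text{and}\qquad w^j=1u_j1 .
\]

\begin{observation}\label{obs:fit}
The string $w^j$ fits $T$ if and only if $u_j$ is orthogonal to some $v_i$.
\end{observation}
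\begin{proof}
The two ends of $w^j$ must lie over zeros of $T$ at distance $d+1$. Zeros in
different words $0v_i0$ are further apart. So $w^j$ can only lie exactly over
one such word, and there it fits if and only if $u_j$ is orthogonal to $v_i$.
\end{proof}

Below we define a unit vector $e$ and four curves $P_0,P_1,Q_0,Q_1$, called
\emph{letters}. For bit strings $t$ and $w$, let
$P(t)=P_{t_0}\circ P_{t_1}\circ\cdots$ and
$Q(w)=Q_{w_0}\circ Q_{w_1}\circ\cdots$. With the abbreviation
$[X]_k=\cv{ke}\circ X\circ\cv{ke}$, let
\[
 R=[\cv{0}]_2,\qquad W=[P(0^{d+2})]_3,\qquad
 B_j=\bigl[[Q(w^j)]_0\bigr]_4,\qquad M=[P(T)]_5,
\]
\[
 P=\cv{e}\circ W^{m-1}\circ M\circ W^{m-1}\circ\cv{e},\qquad
 Q=R^m\circ B_1\circ\dots\circ B_m\circ R^m .
\]
The ends of $M$ force it to be matched against an entire $Q(w^j)$. The curves
$W$ and $R$ leave the choice of $j$ free.

In the 1D setting, we take $e=-1$ and the letters of~\cite{Bla26}, each with its
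two vertices swapped:
\[
 P_0=\cv{1,-1},\qquad P_1=\cv{0,-1},\qquad
 Q_0=\cv{1,-2},\qquad Q_1=\cv{2,-2}.
\]

In the 2D setting, the norm of $(a,b)$ is non-decreasing in $|a|$ and $|b|$, the
vectors $(1,0)$, $(0,1)$, $(s,s)$ have norm $1$, and $\frac12\le s\le1$. We use
nothing else about the norm. These facts give
\begin{equation}\label{eq:norm}
 \min\{|a|,|b|\}\le s\,\|(a,b)\|\le\max\{|a|,|b|\}\le\|(a,b)\| .
\end{equation}
Let $e=x=(s,-s)$, $y=(s,s)$, and $r=(s,1+s)$; see Figure~\ref{fig:letters}. Let
$\gamma(\theta)$ be the unit vector whose direction is that of $x$ rotated
counterclockwise by $\theta$ full turns. So $\gamma(0)=x$,
$\gamma(\frac14)=y$, and $\gamma(\theta+\frac12)=-\gamma(\theta)$. Let
$\Gamma[\theta_1,\dots,\theta_k]$ be the curve that $\gamma(\theta)$ traces
while $\theta$ moves linearly from $\theta_1$ to $\theta_2$, then to
$\theta_3$, and so on. The letters are
\begin{align*}
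 P_0&=\Gamma[0,\tfrac14,-\tfrac12,1], &
 Q_0&=\cv{2x,\,x+y}\circ 2P_1,\\
 P_1&=\Gamma[0,-\tfrac12,1], &
 Q_1&=2\Gamma[0,\tfrac14]\circ\cv{r}\circ2\Gamma[\tfrac14,-\tfrac12,1].
\end{align*}
In words, $Q_0$ is $2P_1$ with a detour from $2x$ to $x+y=(2s,0)$ and back, and
$Q_1$ is $2P_0$ with a detour from $2y$ to $r$ and back.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.2]
 \draw[gray] (0,0) circle (1);
 \draw[gray] (0,0) circle (2);
 \draw[red,line width=2pt] (-135:1) arc (-135:-45:1);
 \draw[blue,thick] (1.414,-1.414)--(1.414,0);
 \draw[blue,thick] (1.414,1.414)--(0.707,1.707);
 \fill (0,0) circle (1pt) node[left] {$0$};
 \fill (0.707,-0.707) circle (1.3pt) node[right] {$x$};
 \fill (0.707,0.707) circle (1.3pt) node[right] {$y$};
 \fill (1.414,-1.414) circle (1.3pt) node[right] {$2x$};
 \fill (1.414,1.414) circle (1.3pt) node[right] {$2y$};
 \fill (1.414,0) circle (1.3pt) node[above] {$x+y$};
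 \fill (0.707,1.707) circle (1.3pt) node[left] {$r$};
\end{tikzpicture}
\caption{The 2D setting in $L_2$. The letters $P_0,P_1$ run on the inner circle,
and $Q_0,Q_1$ on the outer circle and the blue detours. If $Q_1$ meets $P_1$,
then $r$ must be matched into the red arc, which is at distance $1+\sqrt2$
from $r$.}
\label{fig:letters}
\end{figure}

\paragraph*{Instances with an Orthogonal Pair.}
We begin with the matchings between letters.

\begin{lemma}\label{lem:letters}
In both settings, $P_0$ and $P_1$ lie in the unit ball, $P_0$ visits $-e$, and
$P_0\approx Q_0$, $P_1\approx Q_0$, $P_0\approx Q_1$. In particular, $Q_0$ and
$Q_1$ lie in the ball of radius $2$.
\end{lemma}
\begin{proof}
Only the three matchings in 2D are not immediate. Outside the detours, match
every point $z$ with $2z$. During the detour of $Q_0$, let $P_1$ wait at $x$.
During that of $Q_1$, let $P_0$ wait at $y$. Both matchings have width $1$,
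because $2x-x$, $(x+y)-x$, $2y-y$, and $r-y$ are unit vectors.

The letter $P_0$ is $\Gamma[0,\frac14,0]$ followed by $P_1$. So for
$P_0\approx Q_0$, it suffices that $Q_0$ can wait at $x+y=(2s,0)$ while $P_0$
traverses this arc. By~\eqref{eq:norm}, a point $(a,b)$ of the arc satisfies
$|b|\le s\le a\le1\le3s$. Hence $(a,b)-(2s,0)$ lies in $[-s,s]^2$ and has norm
at most $1$.
\end{proof}

\begin{lemma}\label{lem:yes}
If some $w^j$ fits $T$, then $P\approx Q$.
\end{lemma}
\begin{proof}
We use Observation~\ref{obs:concat} throughout. If $w$ fits $t$, then
$P(t)\approx[Q(w)]_0$. Indeed, match the letters of $Q(w)$ one by one at the
fitting offset. The part of $P(t)$ up to these letters and the part after them
lie in the unit ball, so they can be matched to the two copies of the origin.
Since every $w^i$ fits $0^{d+2}$, we obtain
\[
 \cv{e}\approx R,\qquad W\approx R,\qquad
 W\approx B_i\ \text{ for all } i,\qquad M\approx B_j .
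\]
Now match the columns of the following table, omitting empty ones.
\[
\begin{array}{c|ccccccc}
 P&\cv{e}&W^{m-j}&W^{j-1}&M&W^{m-j}&W^{j-1}&\cv{e}\\ \hline
 Q&R^{j}&R^{m-j}&B_1\circ\dots\circ B_{j-1}&B_j&
 B_{j+1}\circ\dots\circ B_m&R^{j-1}&R^{m-j+1}
\end{array}\qedhere
\]
\end{proof}

\paragraph*{Instances without an Orthogonal Pair.}
The next two lemmas show that a matching of width less than $g$ reads the
letters in lockstep. In both, $t$ and $w$ are non-empty bit strings.

\begin{lemma}\label{lem:1D}
In the 1D setting, if $Q(w)$ and a subcurve of $[P(t)]_5$ have a matching of
width less than $2$, then $w$ fits $t$.
\end{lemma}
\begin{proof}
The vertices $5e=-5$ are too far from $Q(w)$ to take part in the matching. On
$P(t)$ and $Q(w)$, non-negative and negative vertices alternate, and a negative
vertex of either curve has distance at least $2$ to every non-negative vertex of
the other. So every step advances both curves, and the letters of $Q(w)$ are
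matched to consecutive letters of $P(t)$. The letter $Q_1$ is not matched to
$P_1$, since their first vertices have distance $2$.
\end{proof}

\begin{lemma}\label{lem:2D}
In the 2D setting, if $Q(w)$ and a subcurve of $[P(t)]_5$ have a matching of
width less than $1+2s$, then $w$ fits $t$.
\end{lemma}
\begin{proof}
All points of $[P(t)]_5$ have norm at least $1$. All points of $Q(w)$ have norm
at least $2s$, since each point of a detour has a coordinate that is at least
$2s$. We can therefore write the points of the two curves as positive multiples
of $\gamma(\varphi)$ and $\gamma(\psi)$, respectively, where $\varphi$ and
$\psi$ start at $0$ and vary continuously along $[P(t)]_5$ and $Q(w)$. Every
letter winds once around the origin, so the letter at position $i$ begins at
angle $i$ and ends at angle $i+1$. On the two radial segments at the ends of
$[P(t)]_5$, the angle $\varphi$ is constant.

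The distance between two points in opposite directions is the sum of their
norms, which here is at least $1+2s$. Hence $\varphi-\psi$ avoids
$\frac12+\mathbb Z$ during the matching. By the intermediate value theorem,
there is an integer $k$ such that at all times
\begin{equation}\label{eq:sync}
 |\varphi-\psi-k|<\tfrac12 .
\end{equation}
Since $\psi$ attains the values $-\frac12$ and $|w|$, while
$-\frac12\le\varphi\le|t|$, this gives $0\le k\le|t|-|w|$.

We claim that $w$ fits $t$ at offset $k$. Suppose that $w_i=t_h=1$, where
$h=k+i$. Before the letter at position $h$, we have $\varphi\le h$. This letter
is $P_1$, so on it $\varphi$ falls to $h-\frac12$ and then rises monotonically
to $h+1$. After it, $\varphi\ge h+\frac12$. Thus, \emph{once $\varphi$ exceeds
$h$, it stays above $h$}.

The letter of $Q(w)$ at position $i$ is $Q_1$. It first visits $r$, where
$\psi>i+\frac14$, and later reaches $\psi=i-\frac12$. At the later time,
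$\varphi<h$ by~\eqref{eq:sync}. So at the earlier time $\varphi\le h$, and
also $\varphi>h-\frac14$ by~\eqref{eq:sync}. The point $(a,b)$ matched to $r$
therefore has a direction between $(-s,-s)$ and $(s,-s)$, that is,
$|a|\le-b$. Its norm is at least $1$, so $b\le-s$ by~\eqref{eq:norm}. The
second coordinate of $r$ is $1+s$. Hence the two points have distance at least
$1+2s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:no}
In both settings, if $P$ and $Q$ have a matching of width less than $g$, then
some $w^j$ fits $T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:letters}, the part of $Q$ outside the ball of radius $2$
consists of $m+1$ contiguous stretches, which are separated by
$Q(w^1),\dots,Q(w^m)$. All their points have the form $\lambda e$ with
$\lambda>2$. Since $g\le3$, both ends $5e$ of $M$ are matched into these
stretches. In between, $M$ visits $-e$, which has distance more than $3$ to all
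of them. So the ends of $M$ are matched into different stretches, and some
entire $Q(w^j)$ is matched to a subcurve of $M=[P(T)]_5$. Now apply
Lemma~\ref{lem:1D} or Lemma~\ref{lem:2D}.
\end{proof}

\paragraph*{The Lower Bounds.}
Fix one of the following distances: $\ddF$ in 1D with $g=2$, or $\dF$ or $\ddF$
in 2D under $L_p$, $p\in[2,\infty]$, with $g=1+2^{1-1/p}$.

\begin{theorem}\label{thm:reduction}
For every $\eta>0$ there is a constant $C$ with the following property. Given
$U,V\subset\{0,1\}^d$ with $|U|=m\le n=|V|$, we can compute a polygonal curve of
complexity at most $Cnd$ from $V$ and $m$ in $\Oh(nd)$ time, and one of
complexity at most $Cmd$ from $U$ in $\Oh(md)$ time. Their distance is at most
$1+\eta$ if there is an orthogonal pair, and at least $g-\eta$ otherwise.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:fit} and Lemmas~\ref{lem:yes} and~\ref{lem:no}, the
distance between $P$ and $Q$ in the respective setting is at most $1$ in the
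first case and at least $g$ in the second. The curves consist of $\Oh(nd)$ and
$\Oh(md)$ letters and segments from a fixed finite list. This settles 1D.

In 2D, let $\lambda=\eta/10$. Cut each curve in the list into finitely many
parts of diameter at most $\lambda$, and round every cut point, including the
endpoints, to a rational point within distance $\lambda$. Replace $P$ and $Q$ by
the polygonal curves through their rounded cut points. These have edges of
length at most $3\lambda$ and are within continuous Fréchet distance $2\lambda$
of $P$ and $Q$. By the triangle inequality and Observation~\ref{obs:discrete},
both their continuous and their discrete distance differ from $\dF(P,Q)$ by at
most $4\lambda+6\lambda=\eta$.
\end{proof}

In the main theorem, $m=m(n)$ is any function computable in $\Oh(n)$ time. For
example, $m=\lceil n^\alpha\rceil$ meets its condition for every
$\alpha\in(0,1]$.

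\begin{theorem}\label{thm:main}
Assume OVH, and let $\delta,\eps>0$ and $\beta\ge1$. There is a constant $c'$
such that the following holds if $c'\log n\le m\le n$ for all large $n$. No
algorithm $(g-\eps)$-approximates the distance between curves of complexity $n$
and $m$ in $\Oh((nm)^{1-\delta})$ time, even if it may first preprocess the
curve of complexity $n$ for $\Oh(n^\beta)$ time.
\end{theorem}
\begin{proof}
Suppose that there is such an algorithm. We may assume $\delta\le1$. Choose
$\eta>0$ with $(g-\eps)(1+\eta)<g-\eta$, so that the algorithm distinguishes the
two cases of Theorem~\ref{thm:reduction}, and take $C$ from that theorem. Let
$c$ be the constant that OVH provides for $\delta/(4\beta)$, and set
$c'=2\beta cC$.

Consider an OV instance with $|U|=|V|=N$ and $d=c\log N$, where $N$ is large.
Put $n=\lceil N^{1/(2\beta)}\rceil$, so that $m\ge c'\log n\ge Cd$. Cover $V$ by
$\Oh(Nd/n)$ subsets of size $\lfloor n/(Cd)\rfloor$, and $U$ by $\Oh(Nd/m)$
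subsets of size $\lfloor m/(Cd)\rfloor$. Build the curve of
Theorem~\ref{thm:reduction} for each subset, and repeat its last vertex until
its complexity is exactly $n$ or $m$, respectively. Preprocess every curve from
$V$ and query it with every curve from $U$. This solves the instance in time
\[
 \Oh\Bigl(\frac{Nd}{n}\,n^\beta
   +\frac{N^2d^2}{nm}\bigl((nm)^{1-\delta}+m\bigr)\Bigr)
 \subseteq\Oh\bigl(N^{3/2}d+N^{2-\delta/(2\beta)}d^2\bigr)
 \subseteq\Oh\bigl(N^{2-\delta/(4\beta)}\bigr),
\]
contrary to the choice of $c$.
\end{proof}

\begin{remark}\label{rem:smallp}
For $p\in[1,2)$, take coordinates with respect to the unit vectors
$2^{-1/p}(1,1)$ and $2^{-1/p}(1,-1)$. The norm is convex and remains invariant
under changing the sign of either coordinate, so it is non-decreasing in their
absolute values. The vector with new coordinates $(s,s)$ has norm $1$ for
$s=2^{1/p-1}\in[\frac12,1]$. These are the facts used in the 2D setting. Hence
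Theorems~\ref{thm:reduction} and~\ref{thm:main} also hold for these norms, with
$g=1+2^{1/p}$.
\end{remark}

\end{document}
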